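# The hyperelliptic involution of a graph from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Norine proved that a bridgeless graph of genus at least 2 has a divisor of degree 2 and rank 1 if and only if it has an involution whose quotient is a tree. Equivalently, it is a non-degenerate harmonic double cover of a tree, or has only two vertices. We give a short proof from the definitions. The image of an edge under the involution is given by a formula, and an energy identity shows that this formula produces an integer vector of length one, that is, an edge. The same identity gives the uniqueness of the involution and its characterizations by its action on the Jacobian and on harmonic 1-forms.

## 1. Introduction

### Definitions

A *graph* $G=(V,E)$ is a finite connected multigraph without loops. Its *genus* is $|E|-|V|+1$. It is *bridgeless*, or 2-edge-connected, if at least two edges leave every nonempty proper subset of $V$.

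A *divisor* is an integer combination of vertices. Its *degree* is the sum of its coefficients, and it is *effective* if they are all nonnegative. We write $D\sim D'$ if $D-D'$ has the form
$$\operatorname{div}f=\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)(x-y),\qquad f:V\to\mathbb Z .$$
The classes of degree 0 form the group $\operatorname{Jac}(G)$. A divisor $D$ has *rank* at least $k\ge0$ if $D-F$ is equivalent to an effective divisor for every effective $F$ of degree $k$. The graph is *hyperelliptic* if it has a divisor of degree 2 and rank 1.

A *morphism* $\varphi:G\to T$ sends vertices to vertices. It sends an edge $xy$ to an edge joining $\varphi(x)$ and $\varphi(y)$ if these differ, and to the vertex $\varphi(x)$ otherwise. Suppose $T$ has an edge.

- The morphism is *harmonic* if each vertex $x$ meets the same number $m(x)$ of edges above each edge of $T$ at $\varphi(x)$.
- It is then *non-degenerate* if every $m(x)$ is positive.
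- It has *degree 2* if exactly two edges lie above each edge of $T$.

An *involution* is an automorphism $\iota$ with $\iota^2=\mathrm{id}$. The vertices of the quotient $G/\iota$ are the orbits of vertices. Its edges are the orbits of those edges whose ends lie in different orbits. The quotient morphism contracts the remaining edges.

### The theorem

**Theorem A** (Baker–Norine [4, Theorem 5.12]). *For a bridgeless graph $G$ of genus at least 2, the following are equivalent.*

*(i) $G$ is hyperelliptic.*

*(ii) $G$ has an involution $\iota$ such that $G/\iota$ is a tree.*

*(iii) $G$ has a non-degenerate harmonic morphism of degree 2 to a tree, or $|V|=2$.*

We prove this in Sections 2 and 3. Section 4 proves the accompanying uniqueness statements and the two further characterizations in [4].

### Previous proofs

The substantial implication is (i)⇒(ii). Baker and Norine prove it in three stages.

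1. They define $\iota$ on vertices using the injectivity of the Abel–Jacobi map [3].
2. They define $\iota$ on edges by cases. In the main case they study the sets where a function attains its maximum and minimum, find a two-edge cut, and identify the ends of its second edge.
3. They show that $G/\iota$ has trivial Jacobian, using the injectivity of pullback on Jacobians [4, Theorem 4.13], which is proved by a double minimization. The Matrix-Tree Theorem then shows that $G/\iota$ is a tree.

For uniqueness they use either Riemann–Roch [4, Proposition 5.5] or a case analysis of pairs of cycles [4, Proposition 4.23].

Chan [6, Theorem 3.2] extended the theorem to metric graphs. She replaced the third stage by a direct proof that every edge of the quotient is a bridge, using an analysis of slopes and extremal sets followed by path lifting. The simplest earlier proof I know for finite graphs combines stages 1 and 2 with her ending.

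Aidun, Dean, Morrison, Yu and Yuan [1] proved a degree 3 analogue using Abel–Jacobi injectivity, reduced divisors and injectivity of pullback. They also report a degree $d$ analogue of (i)⇔(iii) for $d$-edge-connected graphs, due to Corry and Steiner [7, Theorem 10.24]. I rely on their account of that result.

### What is new

The theorem is Baker and Norine's, and the contribution here is the proof. Stages 1 and 2 are replaced by one identity (Lemma 1) and one formula,
$$\iota e=df-e,\qquad \|df-e\|^2=1 .$$
The construction has no cases, and there is no second edge to locate. It also makes $e+\iota e$ a gradient by definition. This gives both the tree quotient and the action on 1-forms, which need separate arguments in [4]. The same identity proves uniqueness. None of the results listed above is used: the only prerequisite is elementary linear algebra.

Several ingredients are borrowed. The Euclidean setting of cuts and flows is that of Bacher, de la Harpe and Nagnibeda [2]. Energy methods in divisor theory appear in Baker–Shokrieh [5], and the count in Lemma 1 is the standard co-area argument. The plan of showing that each edge of the quotient is a bridge is Chan's. The easy implications (ii)⇒(iii)⇒(i) follow [4], with the general theory of pullbacks removed.

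## 2. The energy identity

From now on $G$ is bridgeless and has genus at least 2.

Let $C$ be the real vector space spanned by the directed edges, with the reverse of $e$ identified with $-e$. Choosing a direction for each edge gives a basis, which we declare orthonormal. Thus **the integer vectors of length 1 in $C$ are exactly the directed edges.**

For a directed edge $e:x\to y$ and a function $f$ on $V$, define the linear map $\partial$ and the vector $df\in C$ by
$$\partial e=x-y,\qquad \langle df,e\rangle=f(x)-f(y).$$
Then $\operatorname{div}f=\partial\,df$. Extending $f$ linearly to combinations of vertices, we have $\langle df,c\rangle=f(\partial c)$ for all $c\in C$. In particular,
$$\|df\|^2=f(\operatorname{div}f).\tag{1}$$

A *gradient* will mean a vector $df$ with $f$ integer-valued. By (1), $\operatorname{div}f=0$ implies $df=0$. So each divisor equivalent to 0 is $\partial$ of a unique gradient.

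**Lemma 1.** *Let $f:V\to\mathbb Z$ satisfy $\operatorname{div}f=x+x'-y-y'$, where the four vertices need not be distinct. Then*
$$\|df\|^2=2\bigl(f(x)-f(y)\bigr).$$

*Proof.* Let $u,v$ be any vertices. For each integer $t$ with $f(v)\le t<f(u)$, at least two edges leave the set $\{f>t\}$. An edge along which $f$ changes by $k\ge 0$ leaves at most $k\le k^2$ of these sets. Hence
$$f(u)-f(v)\le\tfrac12\|df\|^2 .$$
On the other hand, (1) gives
$$\|df\|^2=\bigl(f(x)-f(y)\bigr)+\bigl(f(x')-f(y')\bigr).$$
Each summand is at most half of the sum, so each equals half. ∎

Taking $x=y$ in the lemma forces $df=0$. Thus, for any two vertices,
$$x'\sim y'\ \Longrightarrow\ x'=y'.\tag{2}$$

## 3. Proof of Theorem A

**(i)⇒(ii).** Let $D$ have degree 2 and rank 1. For each vertex $x$ there is a vertex $x'$ with $x+x'\sim D$. It is unique by (2), so $x''=x$.

For a directed edge $e:x\to y$, let $df$ be the unique gradient with $\partial\,df=x+x'-y-y'$, and put
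$$e'=df-e .$$
By Lemma 1,
$$\|e'\|^2=\|df\|^2-2\bigl(f(x)-f(y)\bigr)+1=1 .$$
So $e'$ is a directed edge. Since $\partial e'=x'-y'$ and there are no loops, it runs from $x'$ to $y'$. Uniqueness of the gradient gives $(-e)'=-e'$ and $e''=e$. Hence $\iota x=x'$, $\iota e=e'$ defines an involution of $G$, and by construction
$$e+\iota e\ \text{ is a gradient for every directed edge } e.\tag{3}$$

Now let $e$ represent an edge of $G/\iota$, and write $e+\iota e=df$. The function $f$ is not constant, since $\iota$ does not exchange the ends of $e$. As $df$ is $\iota$-invariant, $f\circ\iota-f$ is constant. Its sum over $V$ is zero, so $f\circ\iota=f$.

Thus $f$ descends to a nonconstant function on $G/\iota$ that changes only along the image of $e$. That edge is therefore a bridge. Every edge of the connected graph $G/\iota$ is a bridge, so $G/\iota$ is a tree.

**(ii)⇒(iii).** If $T=G/\iota$ is a single vertex, then $|V|=2$. Otherwise, consider any edge of $T$. The edges above it form an orbit: an edge $xy$ and its image, which joins $\iota x$ to $\iota y$. They also form a cut of $G$, because $T$ is a tree. Since $G$ is bridgeless, these two edges are distinct.

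If $\iota x=x$, then $x$ meets both of them. Otherwise $x$ and $\iota x$ meet one each. So the quotient morphism is harmonic of degree 2, with $m(x)=2$ at fixed vertices and $m(x)=1$ elsewhere. In particular it is non-degenerate.

**(iii)⇒(i).** It suffices to find mutually equivalent effective divisors of degree 2 whose supports cover $V$. Such divisors have rank at least 1. Rank at least 2 would give $x+x\sim x+y$ for distinct vertices $x,y$, contradicting (2).

If $V=\{x,y\}$, take $x+y$. Otherwise let $\varphi:G\to T$ be the given morphism, and for each vertex $t$ of $T$ put
$$D_t=\sum_{\varphi(x)=t}m(x)\,x .$$
The supports of these divisors cover $V$ by non-degeneracy.

Let $e_1,e_2$ be the directed edges above an edge $s\to t$ of $T$. By the definition of $m$, their tails sum to $D_s$ and their heads sum to $D_t$. So both divisors have degree 2. If $\chi$ is the indicator function of the component of $T-st$ containing $s$, then
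$$e_1+e_2=d(\chi\circ\varphi).\tag{4}$$
Applying $\partial$ gives $D_s\sim D_t$. Since $T$ is connected, all the $D_t$ are equivalent. ∎

## 4. Uniqueness and the other characterizations

The space of *harmonic 1-forms*, or flows, is $\mathbf H=\ker\partial\subseteq C$. An automorphism acts on $\mathbf H$ and on $\operatorname{Jac}(G)$ by push-forward. Its pullback is the inverse map, so "acts as $-1$" means the same for both. Call an involution *normalized* if it reverses every edge whose ends it exchanges.

**Theorem B** (cf. [4, Proposition 5.5, Corollary 5.15, Theorem 5.19]). *Let $G$ be bridgeless of genus at least 2.*

*(a) $G$ is hyperelliptic if and only if some automorphism acts as $-1$ on $\mathbf H$, if and only if some automorphism acts as $-1$ on $\operatorname{Jac}(G)$.*

*Suppose that these conditions hold.*

*(b) Exactly one automorphism $\iota$ acts as $-1$ on $\mathbf H$. It is the unique normalized involution with tree quotient. Every involution with tree quotient agrees with $\iota$ on $V$.*

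*(c) Every divisor of degree 2 and rank 1 is equivalent to $x+\iota x$ for all $x$. An automorphism acts as $-1$ on $\operatorname{Jac}(G)$ if and only if it agrees with $\iota$ on $V$.*

The qualifications "normalized" and "on $V$" are left implicit in [4], but they are necessary. On two vertices joined by three edges, one can exchange the vertices with or without transposing two of the edges. Both involutions have a one-vertex quotient, and both act as $-1$ on the Jacobian.

Since $d$ is adjoint to $\partial$, the space $\mathbf H^\perp$ consists of the vectors $df$ with $f$ real-valued. Its integer vectors are exactly the gradients, as one sees by making $f$ vanish at one vertex. Automorphisms act orthogonally on $C$. Hence, for an automorphism $\alpha$ and $\varepsilon=\pm1$,
$$\alpha\text{ acts as }\varepsilon\text{ on }\mathbf H\iff e-\varepsilon\,\alpha e\text{ is a gradient for every directed edge }e.\tag{5}$$

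The next lemma is [4, Proposition 4.23]. We derive it from the energy identity.

**Lemma 2.** *An automorphism $\sigma$ that acts trivially on $\mathbf H$ is the identity.*

*Proof.* For $e:x\to y$, use (5) to write $e-\sigma e=df_e$ with $f_e$ integer-valued. Then $\operatorname{div}f_e=x+\sigma y-\sigma x-y$, so Lemma 1 gives
$$\|e-\sigma e\|^2=2\bigl(f_e(x)-f_e(\sigma x)\bigr).$$
If $\sigma$ fixes a vertex $x$, it therefore fixes every edge leaving $x$, and so every neighbour of $x$. By connectedness, $\sigma$ is the identity.

Suppose instead that $\sigma$ moves every vertex. Then $f_e(x)-f_e(\sigma x)\ge1$ for every edge $e$ leaving $x$. These edges sum to $d\chi_x$, where $\chi_x$ is the indicator function of $x$. So the sum of the corresponding functions $f_e$ differs from $\chi_x-\chi_{\sigma x}$ by a constant, and
$$\deg x\le\sum_{e\text{ leaving }x}\bigl(f_e(x)-f_e(\sigma x)\bigr)=2 .$$
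This holds for all $x$. Hence $|E|\le|V|$, contradicting the assumption on the genus. ∎

*Proof of Theorem B.* (a) If $G$ is hyperelliptic, the involution built in Section 3 acts as $-1$ on $\mathbf H$, by (3) and (5).

If $\alpha$ acts as $-1$ on $\mathbf H$, apply $\partial$ to the gradients $e+\alpha e$. This gives
$$x+\alpha x\sim y+\alpha y\tag{6}$$
for adjacent vertices, and hence for all $x,y$. The differences $x-y$ generate $\operatorname{Jac}(G)$, so (6) says exactly that $\alpha$ acts as $-1$ there.

Finally, if (6) holds, the divisors $x+\alpha x$ are equivalent and their supports cover $V$. They have rank 1, as in (iii)⇒(i).

(b) If $\alpha$ and $\beta$ act as $-1$ on $\mathbf H$, then $\alpha^{-1}\beta=\mathrm{id}$ by Lemma 2. So $\iota$ is unique, and it is the involution of Section 3. It is normalized, because $y=x'$ gives $df=0$ and $e'=-e$ in the construction.

Let $\tau$ be any involution with tree quotient. Normalize it by redefining it to reverse each edge whose ends it exchanges. This changes neither its quotient nor its action on $V$. For those edges we now have $e+\tau e=0$. For every other edge, $e+\tau e$ is a gradient by (4), applied to the quotient morphism. By (5), the normalized $\tau$ acts as $-1$ on $\mathbf H$, so it equals $\iota$.

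(c) By (b), the involution built from any divisor $D$ of degree 2 and rank 1 is $\iota$. Thus $D\sim x+\iota x$ for all $x$.

If $\alpha$ acts as $-1$ on $\operatorname{Jac}(G)$, then $x+\alpha x$ has rank 1 by the proof of (a). So $x+\alpha x\sim x+\iota x$, and $\alpha x=\iota x$ by (2). Conversely, $\iota$ acts as $-1$ on $\operatorname{Jac}(G)$, and the action of an automorphism on $\operatorname{Jac}(G)$ depends only on its action on $V$. ∎

## References

Statement numbers in [4] and [6] refer to the arXiv versions.

[1] I. Aidun, F. Dean, R. Morrison, T. Yu and J. Yuan, *Graphs of gonality three*, Algebraic Combinatorics 2 (2019); corrected version, arXiv:1810.08665.

[2] R. Bacher, P. de la Harpe and T. Nagnibeda, *The lattice of integral flows and the lattice of integral cuts on a finite graph*, Bull. Soc. Math. France 125 (1997), 167–198.

[3] M. Baker and S. Norine, *Riemann–Roch and Abel–Jacobi theory on a finite graph*, Adv. Math. 215 (2007), 766–788.

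[4] M. Baker and S. Norine, *Harmonic morphisms and hyperelliptic graphs*, Int. Math. Res. Not. (2009), 2914–2955; arXiv:0707.1309.

[5] M. Baker and F. Shokrieh, *Chip-firing games, potential theory on graphs, and spanning trees*, J. Combin. Theory Ser. A 120 (2013), 164–182; arXiv:1107.1313.

[6] M. Chan, *Tropical hyperelliptic curves*, J. Algebraic Combin. 37 (2013), 331–359; arXiv:1110.0273.

[7] S. Corry and D. Perkinson, *Divisors and Sandpiles: An Introduction to Chip-Firing*, American Mathematical Society, 2018.
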